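# Optimal separation of internal from forced links in climate networks built from small ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two regions can be linked in a climate network because they respond to the same forcing, or because they share internal variability. The two causes are usually separated by splitting an ensemble of $N$ model runs into its mean and residuals, which can misattribute links at every ensemble size. Here we give a separation rule whose error is bounded for any forcing, memory, record length and similarity measure, provided the runs are independent and identically distributed. The probability of drawing a given false internal link is at most an explicit number $\beta_N\approx2.22\,(0.44/N)^N$. This is exponentially smaller than the bound $N^{-N}$ of the permute-match test, and the rule still detects every link that the similarity measure resolves in long records. We prove that no method with this detection property can improve on $\beta_N$ by more than a factor $1+O(1/N)$. For a whole network, the rule needs at most one run more than the best possible method. On a global $3.75^\circ$ grid, eight runs are necessary and sufficient to detect all resolved links while keeping the probability of any false link below 1 %.

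## 1 Introduction

Climate networks describe teleconnections by joining grid points whose time series are statistically interdependent (Tsonis et al., 2006; Donges et al., 2009). The physical meaning of a link depends on its origin. A link imposed by the ocean may carry seasonal predictability, while one generated inside the atmosphere may not.

Deza, Masoller and Barreiro (2014; hereafter DMB) studied this question with nine runs of an atmospheric model driven by the same sea surface temperatures. They built a forced network from the ensemble mean and an internal network from the residuals, using mutual information (MI) and a threshold from shuffled data. They associated the first network with El Niño and the second with the North Atlantic Oscillation (NAO). They also noted that nine runs would not separate the two components perfectly.

The obstacles are well documented. An ensemble mean retains internal variability (Rowell, 1998), and the required ensemble size depends on the quantity studied (Milinski et al., 2020). Autocorrelation produces spurious links that shuffled surrogates do not control (Paluš et al., 2011; Haas et al., 2023). Moreover, a global grid has about $10^7$ pairs of nodes, so a network free of false links requires an extremely small error per pair.

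Another approach compares series from the same run with series from different runs. It goes back to the shift predictor of neurophysiology (Perkel et al., 1967). Permuting the runs gives a test that needs no assumption on the time series (Harris, 2020), but its smallest significance level is $1/N!$.

The closest earlier work, and the strongest guarantee of this kind known to us, is the permute-match test of Yuan and Shou (2025). They form the $N\times N$ matrix of similarities between replicates of two series. For independent series, they prove that every diagonal entry is the strict maximum of its row with probability at most $N^{-N}$. They report that this bound is tight for that event.

Here we use a different event and determine the limit for all methods. We find that the attainable error is smaller than $N^{-N}$ by a factor of order $0.44^N$, and we obtain both the exponential rate and the prefactor. A matching bound for whole networks then gives the number of runs required. The results are analytical, and no simulations are reported.

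Section 2 defines the two kinds of link. Section 3 describes the construction of the networks. Section 4 contains the results and their proofs, and Sect. 5 gives the conclusions.

## 2 Ensemble model used

Consider $n$ nodes, forming $L=n(n-1)/2$ pairs, and fix the entire history of the forcing. Let $x_i^r$ be the whole time series at node $i$ in run $r$. Our standing assumption is that the $N\ge2$ runs are **independent and identically distributed**. This holds by design when their initial conditions are drawn independently from one distribution. The law of a run is otherwise arbitrary, and may be nonstationary or nonergodic.

### 2.1 Internal links

Nodes $i$ and $j$ have an *internal link* if $x_i^1$ and $x_j^1$ are statistically dependent. Since the forcing is held fixed, a common response to it cannot create such a link. This is so whether the response is nonlinear, delayed, or acts on the variance. A link drawn between independent nodes is called *false*.

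### 2.2 Forced links

Each series is converted into symbols from a finite alphabet,

$$a_i^r(t)=\sigma\big(x_i^r(t),\dots,x_i^r(t+w)\big),\qquad t=1,\dots,T,$$

where the map $\sigma$ is fixed. This covers histogram bins and ordinal patterns at any lag (Bandt and Pompe, 2002). We assume that the symbol is not almost surely constant for at least one independent, identically distributed (i.i.d.) input sequence. Both examples have this property.

For a probability table $P$ with marginals $P_1$ and $P_2$, write

$$I(P)=\sum_{a,b}P(a,b)\ln\frac{P(a,b)}{P_1(a)P_2(b)}.$$

Define the tables

$$P_{\rm tot}(a,b)=\frac1T\sum_t\Pr\big(a_i^1(t)=a,\ a_j^1(t)=b\big),$$

$$P_{\rm for}(a,b)=\frac1T\sum_t\Pr\big(a_i^1(t)=a\big)\Pr\big(a_j^1(t)=b\big).$$

The *total strength* of the pair is $S_{ij}=I(P_{\rm tot})$, and its *forced strength* is $F_{ij}=I(P_{\rm for})$. Thus $F_{ij}$ is the MI that would remain if each node kept its response to the forcing but the internal dependence between the nodes were removed. It vanishes if the symbol probabilities at either node are constant in time.

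## 3 Methods for network construction

### 3.1 Measure of statistical interdependence

For each pair $i<j$, let $\hat P^{rs}$ be the table of observed frequencies of $(a_i^r(t),a_j^s(t))$. We form the $N\times N$ matrix

$$M^{rs}=M(x_i^r,x_j^s)=I(\hat P^{rs}).$$

Its diagonal entries are the *same-run* values, and the others are the *cross-run* values.

### 3.2 Thresholding

Divide the real line into half-open intervals of width $h$, with a uniformly random offset independent of the data.

> **Diagonal rule.** Draw an internal link when all cross-run values fall in one interval and no same-run value falls in that interval.

Draw a forced link when the mean cross-run value exceeds $h$. A pair can have both kinds of link. For statements about long records we take $h=1/\ln T$.

### 3.3 Resolved links

A method that draws nothing makes no false links, so we also need a detection requirement. Consider any family of run laws indexed by $T$, with $N$ and $n$ fixed. We call a link *resolved* if there are numbers $v_T$ and $g>0$ such that, as $T\to\infty$,

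$$(M^{12}-v_T)\ln T\to0\ \text{ in probability},\qquad \Pr\big(|M^{11}-v_T|>g\big)\to1. \tag{1}$$

In words, the cross-run values settle at some level and the same-run values stay away from it. For large $T$ such a pair is a true internal link, because independent nodes give $M^{11}$ and $M^{12}$ the same distribution.

A method is *consistent* if, for every family of laws, it draws each resolved link with probability tending to one. It may use the whole field and may be randomized.

## 4 Results

### 4.1 Limits of ensemble averaging

Two examples show that splitting into mean and residuals can fail in both directions.

First, let the field be a centred stationary Gaussian process that does not respond to the forcing. Then $\sqrt N$ times the ensemble mean has exactly the law of one run. Standardized histograms and ordinal patterns are unaffected by this factor. The "forced" network therefore has the same distribution as the single-run network for every $N$, although all the variability is internal.

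Second, let $x_i^r(t)=u(t)\xi_i^r(t)$, where all the $\xi$ are independent standard normal variables. Let the forced amplitude $u$ equal 1 in the first half of the record and 2 in the second. There is no internal link. With fixed bins having at least one nonzero edge, however, the residuals have different symbol laws $\pi_1$ and $\pi_2$ in the two halves. Their joint table converges to

$$\bar\pi\otimes\bar\pi+\tfrac14(\pi_1-\pi_2)\otimes(\pi_1-\pi_2),\qquad \bar\pi=\tfrac12(\pi_1+\pi_2).$$

This table has positive MI, whereas the threshold from shuffled data tends to zero. The "internal" network thus becomes complete as $T\to\infty$, for every $N\ge2$.

### 4.2 Forced variability

The cross-run values are free of the first problem, since $\mathbb E\hat P^{12}=P_{\rm for}$ exactly. Similarly, $\mathbb E\hat P^{11}=P_{\rm tot}$.

Suppose that the indicators averaged in these two tables have covariances between times $t$ and $t'$ bounded by $C(1+|t-t'|)^{-\gamma}$, for some fixed $C$ and $0<\gamma<1$. This allows both nonstationarity and long memory. Summing the covariances shows that each table entry has variance $O(T^{-\gamma})$. The function $u\ln u$ is Hölder continuous of order $1/2$ on $[0,1]$, and hence so is $I$. Therefore

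$$M^{12}=F_{ij}+O_P(T^{-\gamma/4}),\qquad M^{11}=S_{ij}+O_P(T^{-\gamma/4}). \tag{2}$$

With probability tending to one, the forced network then contains the pairs with $\liminf F_{ij}>0$ and omits those with $F_{ij}=0$. Two runs suffice. Equation (2) also shows that an internal link is resolved whenever $\liminf|S_{ij}-F_{ij}|>0$, however small the difference.

Some assumption on the dynamics is unavoidable for forced links, by an argument in the manner of Bahadur and Savage (1956). Take independent symbols $\pm1$ with mean $\rho(-1)^t$ at both nodes, where $0<\rho<1$, so that $\liminf F_{ij}>0$. Now replace each run, independently with probability $\rho/(1+\rho)$, by the sequence $-(-1)^t$ at both nodes. All means become zero, so $F_{ij}=0$. Yet no run is replaced with probability $(1+\rho)^{-N}$. Since $\rho$ can be arbitrarily small, a method that detects all these forced links has a worst-case error tending to one.

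### 4.3 Internal variability

For internal links, the error can be controlled with no assumption on the dynamics. It is governed by two numbers:

$$\alpha_N=\max_{m\in\mathbb N,\ m\ge N}\frac{m(m-1)\cdots(m-N+1)}{m^{2N}},\qquad 
\beta_N=\max_{0<d\le1/N}\ d^N\prod_{k=2}^{N-1}(1-kd). \tag{3}$$

Empty products equal one. We first show that error $\beta_N$ is achievable, then that an error below $\alpha_N$ is not, and finally that the two numbers agree asymptotically.

#### 4.3.1 Error of the diagonal rule

**Theorem 1.** *For every law of the runs, every $T$ and every $h$, the diagonal rule joins two independent nodes with probability at most $\beta_N$. This holds for any measurable similarity measure $M(x,y)$. Consequently, the probability of at least one false link in the network is at most $L\beta_N$. With $h=1/\ln T$, the rule is consistent.*

The cross-run level depends on the forcing and is not known in advance. We therefore need a bound that can be summed over all possible levels, which the factor $z$ below provides.

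**Lemma.** *Let $X_1,\dots,X_N$ have law $\mu$ and $Y_1,\dots,Y_N$ have law $\nu$, all independent, with $N\ge2$. Let $Z$ be a measurable set of pairs, and put $z=(\mu\otimes\nu)(Z)$. Let $\mathcal E$ be the event that $(X_r,Y_s)\in Z$ for all $r\ne s$ and $(X_r,Y_r)\notin Z$ for all $r$. Then*

$$\Pr(\mathcal E)\le\beta_N\,z.$$

In graph terms, the lemma bounds the density of induced matchings in a bipartite graph. It is related to the inducibility problem (Pippenger and Golumbic, 1975; Brown and Sidorenko, 1994), recently solved for Turán graphs, which include the complements of matchings (Liu et al., 2026). In that problem all pairs of vertices are constrained. Here only pairs between two classes are, as in the semi-inducibility problem of Basit et al. (2025). Our proof borrows the idea of exposing variables one at a time and using symmetry from entropy proofs such as that of Radhakrishnan (1997).

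*Proof of the lemma.* We may assume $\Pr(\mathcal E)>0$. For $0\le k\le N$ define the decreasing random sets

$$\mathcal A_k=\{x:(x,Y_s)\in Z\text{ for all }s\le k\},\qquad 
\mathcal B_k=\{y:(X_r,y)\in Z\text{ for all }r\le k\}.$$

Put $A_k=\mu(\mathcal A_k)$ and $B_k=\nu(\mathcal B_k)$, so that $A_0=B_0=1$.

*Step 1: sequential exposure.* The event $\mathcal E$ occurs exactly when

$$X_k\in\mathcal A_{k-1}\quad\text{and}\quad Y_k\in\mathcal B_{k-1}\setminus\mathcal B_k\qquad(k=1,\dots,N).$$

In the order $X_1,Y_1,X_2,Y_2,\dots$, each target set is determined by the preceding variables. A variable almost surely misses a target of measure zero. Also, the indicator of hitting the target, divided by the measure of the target, has conditional expectation at most one (with $0/0=0$). Integrating out $Y_N,X_N,\dots,X_2,Y_1$ in turn gives

$$\mathbb E\left[\frac{\mathbf 1_{\mathcal E}\,B_1}{\prod_{k=1}^{N-1}A_k\ \prod_{k=1}^{N}(B_{k-1}-B_k)}\right]\le\mathbb E B_1=z. \tag{4}$$

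Here we used that $B_1$ depends only on $X_1$. The order $Y_1,X_1,Y_2,X_2,\dots$ gives the same inequality with $A$ and $B$ interchanged. All factors in both denominators are almost surely positive on $\mathcal E$.

*Step 2: combining the two orders.* Define

$$\Psi(A)=\prod_{k=2}^{N-1}A_k\ \prod_{k=1}^N(A_{k-1}-A_k).$$

The product of the two integrands in Step 1 is $\mathbf 1_{\mathcal E}/[\Psi(A)\Psi(B)]$. The Cauchy–Schwarz inequality therefore yields

$$\Pr(\mathcal E)\ \mathbb E\Big[\big(\Psi(A)\Psi(B)\big)^{-1/2}\,\Big|\,\mathcal E\Big]\le z.$$

The function $\Psi$ is a product of affine factors. On the convex set where they are positive, $-\ln\Psi$ is convex, and hence so is $(\Psi(A)\Psi(B))^{-1/2}$. Put $\bar A_k=\mathbb E[A_k\mid\mathcal E]$ and $\bar B_k=\mathbb E[B_k\mid\mathcal E]$. Jensen's inequality gives

$$\Pr(\mathcal E)\le z\sqrt{\Psi(\bar A)\,\Psi(\bar B)}. \tag{5}$$

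*Step 3: symmetry between runs.* Let $\delta_k=\bar A_{k-1}-\bar A_k$. For $1\le k<N$,

$$\mathcal A_k\setminus\mathcal A_{k+1}\subseteq\{x\in\mathcal A_{k-1}:(x,Y_{k+1})\notin Z\}.$$

Exchanging $(X_k,Y_k)$ with $(X_{k+1},Y_{k+1})$ preserves the law conditional on $\mathcal E$. It turns the set on the right into $\mathcal A_{k-1}\setminus\mathcal A_k$. Hence $\delta_{k+1}\le\delta_k$.

Let $d=(1-\bar A_N)/N$ be the mean of the $\delta_k$, so that $0<d\le1/N$. Because the $\delta_k$ are nonincreasing, the first $k$ of them sum to at least $kd$. Thus $\bar A_k\le1-kd$. The inequality of arithmetic and geometric means gives $\prod_k\delta_k\le d^N$. Therefore

$$\Psi(\bar A)\le d^N\prod_{k=2}^{N-1}(1-kd)\le\beta_N.$$

The same argument applies to $\bar B$, and (5) proves the lemma. ∎

*Proof of Theorem 1.* If nodes $i$ and $j$ are independent, the $2N$ series $X_r=x_i^r$ and $Y_r=x_j^r$ are independent. Fix the offset. For each interval $J$, apply the lemma to $Z_J=\{(x,y):M(x,y)\in J\}$. These sets partition the space of pairs, so their measures sum to one. The link is thus drawn with probability at most $\beta_N$. A union bound over the pairs of nodes gives $L\beta_N$.

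For consistency, let $R$ be the range of the cross-run values. Given the data, an interval boundary separates them with probability at most $\min(1,R/h)$. If no boundary does so, and each same-run value is more than $h$ away from $M^{12}$, the link is drawn. Hence, for every $T$,

$$\Pr(\text{link not drawn})\le\mathbb E\min(1,R/h)+\sum_{r=1}^N\Pr\big(|M^{rr}-M^{12}|\le h\big). \tag{6}$$

All cross-run values have the law of $M^{12}$, and all same-run values have that of $M^{11}$. Under (1), with $h=1/\ln T$, both terms tend to zero. ∎

Theorem 1 applies directly to the maps used by DMB. The area-weighted connectivity of a node is a weighted average of its link indicators. False links therefore contribute at most $\beta_N$ to its expectation, at every node. Detrending or normalizing each series separately is allowed, since this can be absorbed into $M$.

The rule can also be added to the earlier tests with no loss of power. Report the $p$ value $\beta_N$ if the rule draws the link and all same-run values lie above the cross-run interval. Otherwise report $N^{-N}$ if every diagonal entry is the strict maximum of its row. Otherwise report the permutation $p$ value of the trace. The first event implies the second, and the second implies that the permutation $p$ value is $1/N!$. The rejection regions are thus nested, and each has null probability at most the value reported. The resulting $p$ value is valid, and it never exceeds that of the row-wise permute-match test.

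#### 4.3.2 A variant with no interval width

At some cost in the bound, the choice of $h$ can be avoided.

**Corollary 1.** *For $N\ge3$ and independent nodes,*

$$\Pr\Big(\min_rM^{rr}>\max_{r\ne s}M^{rs}\Big)\le\frac{N}{2N-1}\,\beta_{N-1}.$$

*Proof.* At the cost of a factor $N$, we may require $M^{11}$ to be a smallest diagonal entry. Condition on $X_1$ and $Y_1$, and put

$$\tau=M^{11},\qquad A=\mu\{x:M(x,Y_1)<\tau\},\qquad B=\nu\{y:M(X_1,y)<\tau\}.$$

The remaining series must fall in these two sets, which has probability $(AB)^{N-1}$. Given this, they are still independent, and identically distributed at each node. They must then realize the event of the lemma with $N-1$ runs and $Z=\{M<\tau\}$. The required probability is therefore at most $N\beta_{N-1}\mathbb E[(AB)^{N-1}]$.

Now $\mathbb E[A^{2N-2}]$ is the probability that the first of $2N-1$ exchangeable values $M(X_r,Y_1)$ is strictly the largest. It is thus at most $1/(2N-1)$, and the same holds for $B$. The Cauchy–Schwarz inequality completes the proof. ∎

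#### 4.3.3 A lower bound for every method

**Theorem 2.**

*(a) Suppose a test based on the series at two nodes draws a false link with probability at most $\varepsilon$ under every independent law. Then it draws the link with probability at most $\varepsilon/\alpha_N$ under every law, for any record length.*

*(b) For any consistent method on $n$ nodes,*

$$\liminf_{T\to\infty}\ \sup\ \Pr(\text{at least one false link})\ \ge\ 1-(1-\alpha_N)^L,$$

*where the supremum is over run laws with mutually independent nodes.*

The proof resamples from a finite random sample, a familiar device in distribution-free inference (e.g. Barber, 2020). Physically, each node locks into one of several regimes, and two independent nodes may happen to select corresponding regimes in every run.

*Proof.* Let $m$ attain the maximum defining $\alpha_N$. Suppose two nodes each choose a uniform label in $\{1,\dots,m\}$ in every run, all choices being independent. Say that they *match* if their labels agree in every run and differ between runs. The probability of a match is

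$$\frac{m(m-1)\cdots(m-N+1)}{m^{2N}}=\alpha_N.$$

(a) Let $Q$ be any law for the pair of series. Draw $m$ independent pairs $(U_k,V_k)$ from $Q$. In each run, let the first node output the $U$ indexed by its label, and the second the $V$ indexed by its label.

Given the $m$ pairs, the runs are i.i.d. and the two nodes are independent. The overall probability of drawing the link is therefore at most $\varepsilon$. Given instead that the nodes match, the data are exactly $N$ independent draws from $Q$. Hence $\varepsilon\ge\alpha_N\Pr_Q(\text{link drawn})$.

(b) Choose a law $\lambda$ on the real line such that the symbol of an i.i.d. $\lambda$ sequence has a nondegenerate law $\pi$. Cut the record into $L$ consecutive segments whose lengths differ by at most one, and assign one segment to each pair $\ell$ of nodes. For each $\ell$, draw $m$ independent infinite i.i.d. $\lambda$ sequences, which we call *templates*.

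In every run, each of the two nodes of $\ell$ chooses a label for that segment. It fills the segment with the beginning of the corresponding template. All other nodes fill the segment with fresh i.i.d. $\lambda$ values. All labels and fresh values are independent. Given the templates, the runs are i.i.d. and the nodes are mutually independent, so every link drawn is false.

Let $G_\ell$ be the event that the two nodes of $\ell$ match on their segment. These $L$ events are independent, and each has probability $\alpha_N$.

Fix $\ell=\{i,j\}$. Condition on $G_\ell$ and on the collection $\zeta$ of templates of all other pairs, and average over the templates of $\ell$. Distinct runs use distinct templates of $\ell$. The ensemble therefore consists of $N$ independent runs from a law $Q_T^\zeta$ in which $i$ and $j$ share one fresh i.i.d. sequence on segment $\ell$.

We claim that, for almost every $\zeta$, the link $\ell$ is resolved under $Q_T^\zeta$. To see this, average over $\zeta$ as well. No other pair contains both $i$ and $j$. So the vectors $(x_i^1(t),x_j^2(t))$ are i.i.d. with law $\lambda\otimes\lambda$. The vectors $(x_i^1(t),x_j^1(t))$ are independent in time, with equal coordinates on segment $\ell$ and law $\lambda\otimes\lambda$ elsewhere. The expected tables are thus

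$$\mathbb E\hat P^{12}=\pi\otimes\pi,\qquad 
\mathbb E\hat P^{11}=\Big(1-\frac1L\Big)\pi\otimes\pi+\frac1L\operatorname{diag}\pi+O(1/T). \tag{7}$$

The first has zero MI. The limit of the second has positive MI, because $\pi$ is nondegenerate.

We now use the inequality of McDiarmid (1989). If a function of $K$ independent variables changes by at most $b$ when one variable is changed, then it deviates from its mean by more than $\eta$ with probability at most $2\exp[-2\eta^2/(Kb^2)]$. Apply this to each table entry with $K=T+w$, $b=(w+1)/T$ and $\eta=T^{-1/3}$.

The resulting probabilities are summable in $T$. Their conditional versions given $\zeta$ are therefore summable for almost every $\zeta$, and so tend to zero. By (7) and the Hölder continuity of $I$, condition (1) holds with $v_T=0$. This proves the claim.

Consistency and dominated convergence now give $\Pr(\ell\text{ not drawn}\mid G_\ell)\to0$. Hence

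$$\Pr(\text{some link drawn})\ge\Pr\Big(\bigcup_\ell G_\ell\Big)-\sum_\ell\Pr(G_\ell,\ \ell\text{ not drawn})\longrightarrow1-(1-\alpha_N)^L.$$

The left side is an average, over the templates, of error probabilities under laws with mutually independent nodes. It is therefore at most the supremum in the theorem. ∎

#### 4.3.4 Agreement of the two bounds

**Theorem 3.** *Let $c\approx1.255$ be the solution of $c\ln\frac c{c-1}=2$, and let $\kappa=e(c-1)/c^2\approx0.440$. Then both $\alpha_N$ and $\beta_N$ equal*

$$\sqrt{\frac c{c-1}}\ \Big(\frac\kappa N\Big)^N\big(1+O(1/N)\big). \tag{8}$$

*Hence (8) is also the smallest worst-case false-link probability of a consistent test for one pair of nodes.*

*Proof.* For real $m\ge N$, put $f(m)=m^{-2N}\prod_{k=0}^{N-1}(m-k)$. Substituting $d=1/m$ in (3) gives $\beta_N=\max_{m\ge N}\frac m{m-1}f(m)$. Therefore

$$\alpha_N\le\beta_N\le\frac N{N-1}\max_{m\ge N}f(m). \tag{9}$$

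The function $mf'(m)/f(m)=\sum_k m/(m-k)-2N$ decreases in $m$. Evaluated at $m=yN$ with $y>1$ and divided by $N$, it converges to $y\ln\frac y{y-1}-2$. This limit is strictly decreasing and vanishes at $c$. The real maximizer of $f$ is thus $(c+o(1))N$.

Uniformly for $y$ near $c$, Stirling's formula gives

$$f(yN)=\sqrt{\frac y{y-1}}\ N^{-N}e^{N\psi(y)}\big(1+O(1/N)\big),$$

where

$$\psi(y)=(y-1)\ln\frac y{y-1}-\ln y-1.$$

We have $\psi'(y)=\ln\frac y{y-1}-\frac2y$. It follows that $\psi'(c)=0$, $\psi''(c)=(c-2)/[c^2(c-1)]<0$ and $e^{\psi(c)}=\kappa$.

Near $c$, the term $N\psi(y)$ falls by at least a positive constant times $N(y-c)^2$. The logarithm of the prefactor changes by $O(|y-c|)$. Moving away from $c$ can thus increase $\ln f$ by only $O(1/N)$. Rounding $cN$ to an integer also changes $\ln f$ by $O(1/N)$. Both the real and the integer maxima therefore have the form (8), and by (9) so does $\beta_N$.

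The last assertion follows from Theorems 1 and 2. ∎

### 4.4 Ensemble size for a global network

The two bounds determine the required ensemble size to within one run on every grid.

**Corollary 2.** *Let $\varepsilon\le1/2$. Suppose some consistent method with $N$ runs keeps the probability of any false link at most $\varepsilon$, for all laws and record lengths. Then the diagonal rule does so with $N+1$ runs.*

*Proof.* Theorem 2(b) gives $L\alpha_N\le-\ln(1-\varepsilon)\le2\varepsilon$. By (3), there is a real $m\ge N+1$ such that $\beta_{N+1}=m^{-2N}\prod_{k=2}^N(m-k)$. With $q=\lfloor m\rfloor$,

$$\beta_{N+1}\le q^{-2N}\prod_{k=1}^{N-1}(q-k)=\frac{f(q)}q\le\frac{\alpha_N}{N+1}.$$

Hence $L\beta_{N+1}\le\varepsilon$, and Theorem 1 applies. ∎

Since $\ln\alpha_N$ and $\ln\beta_N$ are both $-N\ln N+O(N)$, the minimal ensemble size at fixed $\varepsilon$ grows as $2\ln n/\ln\ln n$.

For small $N$ the constants can be evaluated by hand. Let $\phi(d)$ be the logarithm of the expression maximized in $\beta_N$. Since $\phi''(d)\le-N/d^2\le-N^3$, every $d\in(0,1/N]$ gives

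$$\beta_N\le\exp\Big[\phi(d)+\frac{\phi'(d)^2}{2N^3}\Big].$$

For $N=7,8,9$, Table 1 uses $d=1/8,\ 1/9,\ 2/21$ to bound $\beta_N$ and $m=8,9,10$ to bound $\alpha_N$. For $N=3$, the maxima are at $d=1/3$ and $m=3$.

**Table 1.** Smallest guaranteed false-link probability for one pair of nodes.

| $N$ | Permutation, $1/N!$ | Permute-match, $N^{-N}$ | Diagonal rule, $\beta_N$ | Limit for all tests, $\alpha_N$ |
|---|---|---|---|---|
| 3 | $1/6$ | $1/27$ | $1/81$ | $2/243$ |
| 7 | $2.0\times10^{-4}$ | $1.2\times10^{-6}$ | $\le1.1\times10^{-8}$ | $\ge9.1\times10^{-9}$ |
| 8 | $2.5\times10^{-5}$ | $6.0\times10^{-8}$ | $\le2.3\times10^{-10}$ | $\ge1.9\times10^{-10}$ |
| 9 | $2.8\times10^{-6}$ | $2.6\times10^{-9}$ | $\le4.2\times10^{-12}$ | $\ge3.6\times10^{-12}$ |

A global grid with the $3.75^\circ$ spacing used by DMB has $96\times48=4608$ nodes and $L=10\,614\,528$ pairs. With seven runs or fewer, Theorem 2 shows that every consistent method has a worst-case probability above 9 % of drawing a false link. With eight runs, Theorem 1 bounds this probability by 0.25 % for the diagonal rule. **Eight runs are therefore necessary and sufficient on this grid**, at both the 5 % and the 1 % level. With the same union bound, the 1 % level requires ten runs for the permute-match test and thirteen for the permutation test.

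For the nine-run design of DMB, the diagonal rule draws a false internal link anywhere on the globe with probability at most $4.5\times10^{-5}$. This is more than 600 times smaller than the permute-match bound. The variant in Corollary 1, which has no adjustable parameter, gives $1.3\times10^{-3}$.

## 5 Summary and conclusions

We have determined how reliably a finite ensemble can attribute a network link to internal variability. Comparing same-run with cross-run similarities gives a false-link probability of at most $\beta_N\approx2.22\,(0.44/N)^N$, whatever the forcing and the memory of the system. No consistent method can improve this by more than a factor $1+O(1/N)$. For whole networks the rule is within one run of the optimum, and on a $3.75^\circ$ grid it attains the optimum of eight runs. The same matrix of similarities recovers the forced network when temporal correlations decay at any power-law rate.

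The error bound holds at every record length, but detection is guaranteed only for resolved links in long records. At a given length it is governed by (6), and weak links may be missed. The lower bounds concern guarantees over all possible dynamics, so fewer runs may suffice when more is known about the model. We have not recomputed the maps of DMB.

Finally, an internal link need not be a direct interaction, since both nodes may follow an internal mode such as the NAO. What the rule excludes, with the stated error, is that the link is explained entirely by a common response to the prescribed forcing. This includes the delayed and nonlinear effects of El Niño that linear removal of an index leaves behind.
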